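# Exact Fidelity Limits of Toffoli Gates on Linearly Connected Quantum Processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** On superconducting processors the Toffoli gate is usually compiled onto a line of three qubits. The shortest known circuits use eight CNOT or echoed cross-resonance (ECR) gates, while the known lower bound is six. We close this gap and determine how much fidelity shorter circuits must lose. Every ancilla-free unitary circuit on a three-qubit line with at most seven such gates has process fidelity at most $\cos^2(\pi/8)\approx85.36\%$ with the Toffoli gate. Four gates already attain this value, so the fifth, sixth and seventh bring no improvement. The bound allows arbitrary single-qubit gates and arbitrary entangling angles. It extends, as $\cos^2(\theta/8)$, to every gate that multiplies one three-qubit state by $e^{i\theta}$, $0<\theta\le\pi$, and so also proves the known eight-CNOT Fredkin circuit optimal. With full connectivity the same sharp limit holds for five CNOT gates. All results are analytic.

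## I. Introduction

The computations that a near-term quantum processor can complete are limited largely by the number of entangling gates they contain. Conditional logic accounts for much of this cost, because the Toffoli gate used in arithmetic, search and error correction has to be assembled from two-qubit operations. IBM's heavy-hexagonal lattice has no triangles, so any three connected qubits on it form a line.

AbuGhanem [1] benchmarked an ECR-based Toffoli circuit on two such processors. That study reports hardware state fidelities of 56–64% and an emulated process fidelity of 80.160%. These figures describe one decomposition. They leave open whether a shorter circuit, exact or approximate, could do better by exposing the qubits to less noise. Answering this requires a bound that holds for all circuits of a given size.

In this work we prove such bounds and show that they are attained. Table I summarizes the outcome. To our knowledge, neither the necessity of eight gates on a line nor the fidelity ceilings in the table had been proved before. We report no new measurements or simulations.

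**Table I.** Best noise-free process fidelity with the Toffoli gate using at most $k$ CNOT, CZ or ECR gates on three qubits.

| Connectivity | $k$ | Best fidelity | Reference |
|---|---|---|---|
| Line | 2, 3 | $5/8$ | Proposition 3 |
| Line | 4, 5, 6, 7 | $(2+\sqrt2)/4\approx 85.36\%$ | Theorem 1 |
| Line | 8 | $1$ | known [2–5] |
| Full | 4, 5 | $(2+\sqrt2)/4$ | Theorem 2 |
| Full | 6 | $1$ | known, see [6] |

Section II reviews earlier constructions and bounds. Section III sets up the circuit model and the tools. Section IV states and proves the limits, and Section V applies them to noisy hardware. Section VI concludes.

## II. Toffoli Gate Synthesis under Connectivity Constraints

### A. Lower Bounds and Numerical Searches

Shende and Markov [6] proved that an exact Toffoli gate needs six CNOT gates. Yu, Duan and Ying [7] showed that it needs five unrestricted two-qubit gates, matching the construction of Sleator and Weinfurter [8]. Huang and Palsberg [9] raised this number to six when the gates must act on neighbors. These theorems concern exact synthesis, and none excludes six or seven CNOT gates on a line.

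Approximation has been studied numerically. Ashhab *et al.* [10] optimized the Toffoli fidelity as a function of the CNOT count under full connectivity. Mothe and Gühne [11] developed witnesses for circuit architectures and obtained a tight numerical bound of about $0.7285$ for two unrestricted two-qubit gates.

### B. Selective Phase Gates

Our targets are the gates

$$
D=\mathbb 1+(e^{i\theta}-1)|\psi\rangle\langle\psi|,\qquad 0<\theta\le\pi, \tag{1}
$$

where $\psi$ is any unit vector of three qubits $A,B,C$. With $\theta=\pi$, the choice $|\psi\rangle=|1\rangle|1\rangle|-\rangle$ gives the Toffoli gate, and $|\psi\rangle=|1\rangle(|01\rangle-|10\rangle)/\sqrt2$ gives the Fredkin gate. The family also contains the doubly controlled phase gates and the reflections about the GHZ, W and uniform states.

### C. Decompositions for a Line

Eight-CNOT Toffoli circuits for the line $A$–$B$–$C$ appear in Duckering *et al.* [2], Nemkov *et al.* [3], Cruz and Murta [4], and Ye and Palsberg [5]. Cruz and Murta also give an eight-CNOT Fredkin circuit with the control at an end of the line.

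We recall two standard parity circuits, which will match our bounds. If $\psi$ is a product state, single-qubit gates reduce it to $|111\rangle$. Then $D$ multiplies $|xyz\rangle$ by $e^{i\theta xyz}$, and

$$
4xyz=x+y+z-(x\oplus y)-(y\oplus z)-(x\oplus z)+(x\oplus y\oplus z). \tag{2}
$$

Each term is realized by a gate $\mathrm{diag}(1,e^{\pm i\theta/4})$ on a wire that holds the corresponding parity.

*Eight CNOT gates.* Apply the pair $\mathrm{CNOT}_{A\to B}$, $\mathrm{CNOT}_{B\to C}$ four times. Wire $B$ alternates between $x\oplus y$ and $y$. Wire $C$ holds $x\oplus y\oplus z$, $x\oplus z$, $y\oplus z$ and finally $z$. Every parity occurs, so $D$ is implemented exactly.

*Four CNOT gates.* Apply the pair $\mathrm{CNOT}_{A\to B}$, $\mathrm{CNOT}_{C\to B}$ twice. Wire $B$ holds $x\oplus y$, $x\oplus y\oplus z$, $y\oplus z$ and finally $y$. Only $x\oplus z$ is missing, so up to a global phase the circuit equals

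$$
U_4=D\,e^{-i\theta Z_AZ_C/8}. \tag{3}
$$

## III. Theoretical Setup

### A. Gate Model

We identify a vector $a\in\mathbb R^3$ with the operator $a_1X+a_2Y+a_3Z$. On one qubit, $ab=a\cdot b+i\,a\times b$. A unit vector is called an *axis*, and subscripts $A,B,C$ indicate the qubit acted on.

An *Ising gate* is a two-qubit gate $\exp(i\varphi\,a\otimes b)$ with axes $a,b$ and any real $\varphi$. It is *CNOT-type* if $\varphi=\pi/4$. Up to single-qubit gates, CNOT, CZ and ECR are CNOT-type. In the same sense, every controlled single-qubit unitary and every fractional $ZZ$ or $ZX$ rotation is an Ising gate.

A *circuit* is a product of Ising gates and single-qubit gates on $A,B,C$. We ignore global phases and take the single-qubit gates in $SU(2)$. The *size* of a circuit is its number of Ising gates. A *line circuit* has no Ising gate on the pair $AC$.

### B. Error Measures

For $N\times N$ matrices put $\langle M,M'\rangle=\operatorname{tr}(M^\dagger M')/N$. The process fidelity of a unitary $U$ with $D$, and the associated angle, are

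$$
\mathcal F(U,D)=|\langle D,U\rangle|^2,\qquad d(U,D)=\arccos|\langle D,U\rangle| .
$$

Unitaries are unit vectors for this inner product. Thus $d$ is the Fubini–Study distance and obeys the triangle inequality. It is unchanged if both arguments are transposed, or multiplied on the same side by the same unitary. From Eq. (3),

$$
\mathcal F(U_4,D)=\cos^2(\theta/8). \tag{4}
$$

### C. The Spin-Flip Action

For an operator $M$ on $q$ qubits, let $\Upsilon=Y^{\otimes q}$ and define

$$
\widetilde M=\Upsilon M^{T}\Upsilon,\qquad U\star M=UM\widetilde U .
$$

The spin flip is familiar from the concurrence [12,13] and from two-qubit CNOT counting [14]. It is a complex-linear involution that reverses products, preserves traces and tensor products, and commutes with the adjoint. It multiplies a Pauli string of weight $j$ by $(-1)^j$. Three consequences will be used:

- $(UV)\star M=U\star(V\star M)$.
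- A single-qubit gate $g\in SU(2)$ has $\widetilde g=g^\dagger$, so it acts by conjugation.
- An Ising gate $R=e^{i\varphi\,a\otimes b}$ has $\widetilde R=R$, so

$$
R\star M=\begin{cases}M&\text{if $M$ anticommutes with }a\otimes b,\\ M\,e^{2i\varphi\,a\otimes b}&\text{if $M$ commutes with }a\otimes b.\end{cases} \tag{5}
$$

For $S\in\{A,C\}$, define a six-dimensional real space of operators on the qubits $S$ and $B$:

$$
\mathcal R_S=\{\,n_S+i\,m_B:\ n,m\in\mathbb R^3\}.
$$

On this space $\langle\cdot,\cdot\rangle$ is the real Euclidean product $n\cdot n'+m\cdot m'$. Its unit vectors are unitary operators, because $(n_S+im_B)(n_S-im_B)=|n|^2+|m|^2$. The next lemma is the classical homomorphism $SU(4)\to SO(6)$ in this notation.

**Lemma 1.** *Every circuit on $S$ and $B$ acts on $\mathcal R_S$, through $\star$, as an orthogonal map.*

*Proof.* A single-qubit gate rotates $n$ or $m$. By Eq. (5), the gate $e^{i\varphi a_Sb_B}$ fixes $n_S$ for $n\perp a$ and fixes $im_B$ for $m\perp b$. On the remaining plane it acts as the rotation

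$$
a_S\mapsto a_S\cos2\varphi+ib_B\sin2\varphi,\qquad ib_B\mapsto -a_S\sin2\varphi+ib_B\cos2\varphi .\qquad\blacksquare
$$

## IV. Results and Discussion

### A. Fidelity Limits

**Theorem 1 (line).** *Let $D$ be any gate of the form (1). Every line circuit $U$ of size at most seven satisfies*

$$
\mathcal F(U,D)\le\cos^2(\theta/8). \tag{6}
$$

*If $\psi$ is a product state, a line circuit with four CNOT gates attains equality.*

**Theorem 2 (full connectivity).** *Inequality (6) also holds for every circuit of size at most four, and for every circuit of size five whose Ising gates are CNOT-type.*

Call a unitary $U$ *limited* if it satisfies (6) for all $\psi$ and all $\theta\in(0,\pi]$. We first give an algebraic criterion for being limited. We then verify it for two circuit shapes and reduce every short circuit to one of them.

### B. A Fidelity Criterion

**Lemma 2.** *Let $U$ be a three-qubit unitary. Suppose that, up to a phase,*

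$$
U\star(u\otimes v)=(n\otimes\mathbb 1+i\,\mathbb 1\otimes Q)(\mathbb 1\otimes w), \tag{7}
$$

*where the tensor product separates $A$ from $BC$, $u$ is an axis, $n\in\mathbb R^3$, $Q$ is Hermitian, and $v,w$ are unit vectors of $\mathcal R_C$. Then $U$ is limited.*

*Proof.* Denote the right side of (7) by $\Lambda$. It is unitary because the left side is. For $r\in\mathcal R_C$ put $\Omega_r=u\otimes r$. This is a combination of Pauli strings of weight two, so $\widetilde\Omega_r=\Omega_r$. Equation (7) then gives $\widetilde\Lambda=\Lambda$. We will bound the real-linear function

$$
f(r)=\langle\Lambda,\,D\star\Omega_r\rangle .
$$

*Step 1: a formula for $f$.* Write $\Pi=|\psi\rangle\langle\psi|$ and $\lambda=e^{i\theta}-1$. Then

$$
D\star\Omega_r=\Omega_r+\lambda\,(\Pi\Omega_r+\Omega_r\widetilde\Pi)+\lambda^2\,\Pi\Omega_r\widetilde\Pi .
$$

On three qubits $\Upsilon^T=-\Upsilon$, so $(\Omega_r\Upsilon)^T=-\widetilde\Omega_r\Upsilon=-\Omega_r\Upsilon$. The last term above contains the scalar factor $\bar\psi^{\,T}(\Omega_r\Upsilon)\bar\psi$, which vanishes by this antisymmetry.

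Applying the spin flip inside the trace gives $\operatorname{tr}(\Lambda^\dagger\Omega_r\widetilde\Pi)=\operatorname{tr}(\Pi\Omega_r\Lambda^\dagger)$. The two terms linear in $\lambda$ therefore contribute equally, and

$$
f(r)=\frac18\operatorname{tr}K_r+\frac\lambda4\langle\psi|K_r|\psi\rangle, \tag{8}
$$

where

$$
K_r=\Omega_r\Lambda^\dagger=(un)\otimes(rw^\dagger)-i\,u\otimes(rw^\dagger Q).
$$

If $r$ is a unit vector, $K_r$ is unitary, so $|\langle\psi|K_r|\psi\rangle|\le1$.

*Step 2: the direction $r=w$.* Here

$$
K_w=(u\cdot n)\,\mathbb 1+i\,\big[(u\times n)\otimes\mathbb 1-u\otimes Q\big].
$$

The bracket is Hermitian and traceless. Hence $\kappa=\langle\psi|K_w|\psi\rangle$ satisfies $\operatorname{Re}\kappa=u\cdot n=\frac18\operatorname{tr}K_w$. Equation (8) gives

$$
|f(w)|=\Big|\frac{\bar\kappa}2+\frac{1+e^{i\theta}}4\,\kappa\Big|\le\frac{1+\cos(\theta/2)}2=\cos^2\frac\theta4 .
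$$

*Step 3: unit directions $r\perp w$.* Now $\operatorname{tr}(rw^\dagger)=0$ and $\operatorname{tr}u=0$, so $\operatorname{tr}K_r=0$. Therefore

$$
|f(r)|\le\frac{|\lambda|}4=\sin\frac\theta4\cos\frac\theta4 .
$$

*Step 4: conclusion.* Write $v=p\,w+p'r$, where $r\perp w$ is a unit vector and $p,p'$ are real with $p^2+p'^2=1$. By Steps 2 and 3 and the Cauchy–Schwarz inequality,

$$
|f(v)|\le\cos\frac\theta4\,\Big(|p|\cos\frac\theta4+|p'|\sin\frac\theta4\Big)\le\cos\frac\theta4 .
$$

Thus $d(U\star\Omega_v,\,D\star\Omega_v)\ge\theta/4$. The triangle inequality gives

$$
\frac\theta4\le d(U\Omega_v\widetilde U,\,D\Omega_v\widetilde U)+d(D\Omega_v\widetilde U,\,D\Omega_v\widetilde D)=2\,d(U,D),
$$

which is (6). $\blacksquare$

### C. Circuits That Meet the Criterion

Following Shende and Markov [6], we count the gates that touch a given qubit.

**Lemma 3.** *A circuit in which $A$ takes part in at most two Ising gates is limited.*

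*Proof.* Write these gates as $R_j=\exp(i\varphi_j\,a_j\otimes P_j)$, where $P_j$ is an axis on $B$ or on $C$. Among the gates preceding $R_j$, let $g_j$ be the product of those acting on $A$ alone, and $H_j$ the product of those not acting on $A$. For each $j$, impose two requirements:

1. $g_jug_j^\dagger\perp a_j$. This is one linear condition on $u\in\mathbb R^3$.
2. $H_j\star v$ commutes with $P_j$. This asks that the component of $H_j\star v$ on the qubit of $P_j$ be parallel to $P_j$. By Lemma 1, it amounts to two linear conditions on $v\in\mathcal R_C$.

There are at most two conditions on $u$ and four on $v$, all homogeneous, so unit solutions exist.

The operator $(g_jug_j^\dagger)\otimes(H_j\star v)$ anticommutes with $a_j\otimes P_j$, so $R_j$ fixes it by Eq. (5). Following the circuit gate by gate gives

$$
U\star(u\otimes v)=(gug^\dagger)\otimes(H\star v),
$$

where $g$ and $H$ are the corresponding products over the whole circuit. This is (7) with $Q=0$. $\blacksquare$

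**Lemma 4.** *Let $U=HGW$, where $G$ is any circuit on $AB$ and $H$ is any circuit on $BC$. Suppose that in the circuit $W$ each of $A$ and $C$ takes part in at most two Ising gates, and every Ising gate on $AC$ is CNOT-type. Then $U$ is limited.*

*Proof.* Consider a product $u_Av_C$ of two axes. The gates of $W$ act on it as follows.

- A single-qubit gate rotates $u$, rotates $v$, or does nothing.
- An $AB$ gate with axis $a$ on $A$ fixes the product, provided $u\perp a$.
- A $BC$ gate with axis $c$ on $C$ fixes the product, provided $v\perp c$.
- A gate $e^{i\pi a_Ac_C/4}$ commutes with the product, provided $u\perp a$ and $v\perp c$. By Eq. (5), it sends the product to $i\,(ua)_A(vc)_C=-i\,(u\times a)_A(v\times c)_C$. Up to a phase, this is a quarter turn of $u$ about $a$ and of $v$ about $c$.

As long as these provisos hold, $u$ and $v$ are carried through $W$ by rotations that depend only on $W$. Each orthogonality requirement is therefore one homogeneous linear condition on the initial $u$ or the initial $v$. There are at most two conditions on each, so suitable axes exist. For them, $W\star(u_Av_C)=u'_Av'_C$ up to a phase, with axes $u',v'$.

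By Lemma 1, $G\star u'_A=n_A+im_B$ for some $n,m\in\mathbb R^3$. Hence, up to a phase,

$$
U\star(u_Av_C)=H\,(n_A+im_B)\,v'_C\,\widetilde H=\big(n_A+i\,Hm_BH^\dagger\big)\,(H\star v'_C).
$$

This is (7) with $Q=Hm_BH^\dagger$ and $w=H\star v'_C$, which is a unit vector of $\mathcal R_C$ by Lemma 1. $\blacksquare$

### D. Proofs of the Theorems

The family (1) is closed under conjugation by every unitary. Being limited is therefore unaffected by renaming the qubits. It is also unaffected by a cyclic shift of the gates, because

$$
\mathcal F(U_2U_1,\,D)=\mathcal F(U_1U_2,\;U_1DU_1^\dagger).
$$

We may thus place the gates on a circle and cut the circle anywhere. This step is the reason for allowing entangled $\psi$, even when the target of interest is the Toffoli gate.

*Proof of Theorem 1.* If one of the two links carries at most two Ising gates, Lemma 3 applies to its end qubit. Otherwise, after exchanging the names $A$ and $C$ if necessary, there are three $AB$ gates and three or four $BC$ gates. Adding a gate with $\varphi=0$ if necessary, we may assume there are four $BC$ gates.

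The three $AB$ gates divide the circle into three arcs. One arc contains at least two of the four $BC$ gates. Cut the circle so that this arc comes last.

Let $G$ be the $AB$ gate just before the arc, together with the arc's single-qubit gates on $A$, which commute with the rest of the arc. Let $H$ be the rest of the arc. The shifted circuit is $HGW$, where $W$ contains two $AB$ gates, at most two $BC$ gates and no $AC$ gate. Lemma 4 gives (6). The equality statement is Eq. (4). $\blacksquare$

*Proof of Theorem 2.* If some qubit takes part in at most two Ising gates, Lemma 3 applies. This always happens for size at most four, since four gates have only eight endpoints.

Otherwise the size is five and every qubit takes part in at least three gates. No pair can then carry more than two gates, so the pairs carry two, two and one. Name the qubits so that $AC$ carries one.

On the circle, the other four Ising gates are consecutive and include both $AB$ and $BC$ gates. So two neighbors among them act on different pairs. After exchanging the names $A$ and $C$ if necessary, an $AB$ gate is followed by a $BC$ gate.

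Cut the circle just after these two gates. Call them $G$ and $H$, absorbing the single-qubit gates that lie between them. The remainder $W$ has one CNOT-type gate on each pair, so Lemma 4 applies. $\blacksquare$

**Corollary.** *On a three-qubit line, the minimum number of CNOT, ECR or arbitrary-angle Ising gates in an exact implementation is eight for each of the following:*

- *the Toffoli gate, with its target in any position;*
- *every doubly controlled phase gate other than the identity;*
- *the Fredkin gate with its control at an end of the line.*

*Proof.* Theorem 1 gives the lower bound, and negative phases follow by inverting the circuit. Section II C and Ref. [4] give the matching circuits. $\blacksquare$

### E. Fewer Than Four Gates

Four is the least number of CNOT-type gates that reaches the limit of Theorem 1 for the Toffoli gate.

**Proposition 3.** *A line circuit of size at most three whose Ising gates are CNOT-type has process fidelity at most $5/8$ with the Toffoli gate. Two CNOT gates attain this value.*

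*Proof.* Up to single-qubit gates we may take $D=\mathrm{CCZ}=\mathbb 1\otimes(\mathbb 1-E)+Z\otimes E$, where $E=|11\rangle\langle11|$ acts on $BC$. By symmetry, assume that the link $AB$ carries at most one gate. We must show $|\operatorname{tr}(UD)|\le2\sqrt{10}$. For any single-qubit unitary $g$, the numbers $t=\operatorname{tr}g$ and $\zeta=\operatorname{tr}(gZ)$ satisfy $|t|^2+|\zeta|^2\le4$.

*No $AB$ gate.* Then $U=g\otimes V$, and

$$
|\operatorname{tr}(UD)|=\big|\operatorname{tr}\big(V\operatorname{diag}(t,t,t,\zeta)\big)\big|\le3|t|+|\zeta|\le2\sqrt{10}.
$$

Equality holds for $g=e^{i\gamma Z}$ with $\tan\gamma=1/3$ and $V=\operatorname{diag}(1,1,1,-i)$. This $V$ costs two CNOT gates.

*One $AB$ gate.* Expanding that gate in the eigenspaces of its axis on $B$ gives

$$
U=(\mathbb 1\otimes V)\,(g_+\otimes E_++g_-\otimes E_-).
$$

Here $E_\pm$ are complementary projectors of rank two, and $g_\pm=g'e^{\pm i\pi a/4}g$ for single-qubit gates $g,g'$. Since $\operatorname{tr}(g_+^\dagger g_-)=0$, Bessel's inequality gives $|t_+|^2+|t_-|^2\le4$. Moreover $|\operatorname{tr}(UD)|=|\operatorname{tr}(VM)|$ is at most the trace norm of

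$$
M=\sum_\pm E_\pm\big(t_\pm(\mathbb 1-E)+\zeta_\pm E\big).
$$

Choose orthonormal bases $e_\pm,e'_\pm$ of the ranges of $E_\pm$ such that $|11\rangle=c\,e_++s\,e_-$ with $c,s\ge0$. Then $Me'_\pm=t_\pm e'_\pm$. On the span of $e_+$ and $e_-$, the operator $M$ restricts to the map

$$
M_0:\quad ce_++se_-\mapsto c\zeta_+e_++s\zeta_-e_-,\qquad -se_++ce_-\mapsto-st_+e_++ct_-e_- .
$$

For a $2\times2$ matrix, $\|M_0\|_1^2=\operatorname{tr}(M_0^\dagger M_0)+2|\det M_0|$. Therefore

$$
\|M_0\|_1^2\le c^2\,(|\zeta_+|+|t_-|)^2+s^2\,(|\zeta_-|+|t_+|)^2 .
$$

Exchanging the labels $\pm$ if necessary, we get $\|M_0\|_1\le|\zeta_+|+|t_-|$. Hence

$$
\|M\|_1\le|t_+|+2|t_-|+|\zeta_+|\le|t_+|+3\sqrt{4-|t_+|^2}\le2\sqrt{10}.\qquad\blacksquare
$$

### F. Dependence on the Input State

Theorem 1 also limits state fidelities. An equal superposition $\phi$ of an orthonormal eigenbasis of $D^\dagger U$ has $|\langle\phi|D^\dagger U|\phi\rangle|^2=\mathcal F(U,D)$. So every line circuit of size at most seven has an input on which its output fidelity with the Toffoli gate is at most $\cos^2(\pi/8)$. Its average gate fidelity, $(8\mathcal F+1)/9$ [15], is at most $(5+2\sqrt2)/9\approx86.98\%$.

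The four-CNOT circuit attains both limits. With the Toffoli target on the middle qubit, Eq. (3) gives the state fidelity

$$
\cos^2\frac\pi8+\sin^2\frac\pi8\;\langle\phi|Z_AZ_C|\phi\rangle^2 .
$$

For the GHZ, W and uniform inputs used in Ref. [1], the expectation value is $1$, $-1/3$ and $0$. The respective fidelities are 100%, 86.98% and 85.36%. In particular, the GHZ test alone cannot distinguish this circuit from an exact Toffoli gate.

## V. Implications for Quantum Hardware Performance

Process fidelity with a unitary target is linear in the implemented channel. Theorem 1 therefore holds for every probabilistic mixture of line circuits of size at most seven. This covers randomized compiling, stochastic Pauli noise with arbitrary correlations, and errors in the angles or axes of the gates. A Toffoli process fidelity above $\cos^2(\pi/8)$ cannot come from any such implementation.

The bound also gives a condition under which shortening the circuit cannot pay off. Suppose that single-qubit gates are ideal and that each entangling gate is followed, independently, by a Pauli error with probability $\varepsilon$. The exact eight-gate circuit then has process fidelity at least $(1-\varepsilon)^8$. It outperforms every shorter line circuit, even a noiseless one, whenever

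$$
\varepsilon<1-\cos^{1/4}(\pi/8)\approx1.96\%. \tag{9}
$$

Reference [1] quotes median ECR errors of $7.56\times10^{-3}$ for *ibm_sherbrooke* and $8.32\times10^{-3}$ for *ibm_brisbane*. Reading these as average two-qubit gate infidelities and multiplying by $5/4$ gives $\varepsilon=0.945\%$ and $1.04\%$. Both satisfy (9). Within this model, eight gates give process fidelities above 92.6% and 91.9%, while no shorter line circuit exceeds 85.36%.

These values are not predictions for the tomography experiments of Ref. [1]. The model omits state preparation and readout errors, single-qubit errors, leakage and non-unital relaxation.

## VI. Conclusion

An exact Toffoli gate on a three-qubit line requires eight CNOT or ECR gates, and tunable entangling angles do not lower this count. With four to seven gates the best process fidelity is exactly $\cos^2(\pi/8)$. The same value is the optimum for four or five CNOT gates under full connectivity, which gives a sharp approximate form of the Shende–Markov bound on three qubits.

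The hypotheses cannot simply be dropped. Five arbitrary-angle Ising gates implement the Toffoli gate on a triangle [8], and six unrestricted two-qubit gates do so on a line [9]. A clean ancilla adjacent to all three qubits permits seven CNOT gates: compute the AND of the controls with a three-CNOT relative-phase Toffoli gate [16], copy it to the target, and uncompute. Our theorems also do not cover mid-circuit measurements or outputs delivered in permuted order. The exact fidelity limits in those settings are left open.
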